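\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\calf}{{\mathcal F}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\calu}{{\mathcal U}}
\newcommand{\calv}{{\mathcal V}}
\newcommand{\cpx}{\mathbb{C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\oh}{{\mathcal O}}
\newcommand{\p}[1]{{\mathbb{P}^{#1}}}
\newcommand{\pn}{{\mathbb{P}^n}}
\newcommand{\xx}{\mathbb{X}}
\newcommand{\yy}{\mathbb{Y}}
\newcommand{\ty}{\widetilde{\mathbb{Y}}}
\newcommand{\mtf}{\calm^{\rm tf}_{\yy}}
\newcommand{\mlf}{\calm^{\rm lf}_{\yy}}
\newcommand{\ftf}{\mathfrak{M}^{\rm tf}_{r,c}}
\newcommand{\flf}{\mathfrak{M}^{\rm lf}_{r,c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ho}{H}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
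\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[ADHM construction on arbitrary projective varieties]{ADHM construction of instanton sheaves on arbitrary projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that generalized ADHM data classify the framed torsion free instanton sheaves on every complex projective variety of dimension at least three containing a line, whatever its singularities, and on no surface but the plane. Whenever they do, the ADHM quotient is a fine moduli space for families over reduced bases. Among varieties satisfying Kodaira vanishing, it is a fine moduli scheme in all ranks and charges exactly for the plane, the threefolds of minimal degree, and the varieties of dimension at least four with $\ho^1(\oh)=0$. Under Kodaira vanishing in dimension at least three, we also show that the ADHM functor to perverse instanton sheaves is an equivalence.
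\end{abstract}

\maketitle

\section{Introduction}

The description of instantons on $S^4$ by matrices, found by Atiyah, Drinfeld, Hitchin and Manin \cite{ADHM}, rests on the fact that the corresponding vector bundles on $\p3$ come from monads. Donaldson \cite{D} recognized such matrices as parameters for bundles on $\p2$ trivialized along a line, and Nakajima \cite{N} extended this to torsion free sheaves. In higher dimension, instanton bundles on $\p{2k+1}$ were introduced by Okonek and Spindler \cite{OS}, and an ADHM description of framed torsion free instantons on $\p3$ was given by Frenkel and Jardim \cite{FJ}.

Building on \cite{J}, Henni, Jardim and Martins \cite{HJM} placed these constructions in a common setting. Let $\yy$ be a projective variety containing a line $\ell$. An \emph{instanton sheaf} of rank $r$ and charge $c$ on $\yy$ is the cohomology $E=\ker\beta/{\rm im}\,\alpha$ of a monad
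\begin{equation}\label{monad}
\oh_\yy(-1)^{\oplus c}\stackrel{\alpha}{\longrightarrow}\oh_\yy^{\oplus 2c+r}\stackrel{\beta}{\longrightarrow}\oh_\yy(1)^{\oplus c},
\end{equation}
that is, of a complex with $\alpha$ injective and $\beta$ surjective as maps of sheaves. A \emph{framing} is a trivialization of $E|_\ell$. They prove that framed torsion free instanton sheaves correspond bijectively to the points of a quotient of generalized ADHM data, denoted here by $\mtf(r,c)$, provided that $\yy$ is $\p2$ or is arithmetically Cohen-Macaulay (ACM) of dimension at least $3$ \cite[Thm. 3.8]{HJM}. They prove that the moduli space is fine for locally free sheaves on $\pn$ \cite[Thm. 4.2]{HJM}. Families of more singular objects are treated on $\p2$ in \cite{BFG} and on $\p3$ in \cite{HL}. The ACM hypothesis is also made in the later study of moduli of monads in \cite[Sec. 6]{MMS}.

Our purpose is to find how far these two theorems extend. After recalling the ADHM quotient in Section \ref{secdat}, we show in Theorem \ref{bijection} that the ACM hypothesis can be dropped altogether: for $\dim\yy\ge2$ and any $r,c\geq1$, \emph{the ADHM correspondence is bijective if and only if $\dim\yy\geq3$ or $\yy=\p2$}. Nothing is assumed about the singularities or the cohomology of $\yy$. In the same generality, Theorem \ref{fine} shows that $\mtf(r,c)$ carries a universal family and is a fine moduli space for families over reduced bases.

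Nonreduced bases bring in a real obstruction. Suppose that $\dim\yy\ge3$ and that $\yy$ \emph{satisfies Kodaira vanishing}, meaning $\ho^i(\oh_\yy(-j))=0$ for $i<\dim\yy$ and $j>0$. This includes smooth varieties, varieties with rational singularities, and ACM varieties. We prove in Theorem \ref{classification} that \emph{$\mtf(r,c)$ is a fine moduli scheme for all $r$ and $c$ if and only if either $\dim\yy\geq4$ and $\ho^1(\oh_\yy)=0$, or $\yy$ is a threefold of minimal degree}. In all other cases no fine moduli scheme exists for large $r$ and $c$, even for bundles. Thus the answer is positive on Fano manifolds of dimension at least $4$ and on the quadric threefold, and negative on every cubic threefold. Without Kodaira vanishing we obtain, for nonreduced bases, a sufficient condition and a necessary one, which do not coincide.

The cohomology groups whose vanishing is used in \cite{HJM} may be nonzero on a singular variety. We therefore work on a resolution of singularities, where the Kawamata-Viehweg theorem applies, and then descend. Monads in families are recovered one term at a time, in the spirit of Horrocks' method of killing cohomology by extensions (see \cite{BH}). The obstruction on threefolds comes from cutting a Koszul complex into three extensions.

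Finally, Section \ref{secperv} deals with perverse instanton sheaves. It is asked in \cite[Rem. 5.10]{HJM} whether the ADHM functor is full on $\p2$ and on ACM varieties of dimension at least $3$. Gammelgaard \cite[Thm. 7.1]{G} recently proved this for $\p2$. Theorem \ref{perverse} proves it for a class containing all these varieties and all smooth ones of dimension at least $3$. It also extends the description of the moduli stack due to Drinfeld for $\p2$ \cite[Thm. 5.7]{BFG} and to Hauzer and Langer for $\p3$ \cite[Sec. 2]{HL}.

\section{Generalized ADHM Data}\label{secdat}

Schemes are of finite type over $\cpx$ unless otherwise stated, points are closed, and varieties are integral. Throughout, $\yy\subset\pn$ is a projective variety of dimension at least $2$ containing a line $\ell$. Instanton sheaves depend only on $\oh_\yy(1)$, so we may and do assume that $\yy$ is embedded by the complete linear system. We choose coordinates $(z_0:\dots:z_d:x:y)$ such that
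$$\ho_\yy:=\langle z_0,\dots,z_d\rangle\subset\ho^0(\oh_\yy(1))$$
is the space of sections vanishing on $\ell$. Except in Section \ref{secperv}, the rank $r$ of an instanton is positive.

We will often use the following case of the local criterion for flatness.
\begin{itemize}
\item[(F)] A morphism of $S$-flat coherent sheaves on $\yy\times S$ which is injective on every fiber over $S$ is injective and has $S$-flat cokernel.
\end{itemize}
In particular, a three-term complex of vector bundles on $\yy\times S$ whose fibers are monads is quasi-isomorphic to an $S$-flat sheaf, compatibly with base change. Conversely, if such a complex is quasi-isomorphic to an $S$-flat sheaf in the middle degree, then its fibers are monads.

\subsection{The ADHM Variety}

Fix vector spaces $V$ and $W$ of dimensions $c$ and $r$. Following \cite{HJM}, consider tuples $X=(A,B,I,A',B',J)$ with
$$A,B,A',B'\in\End(V)\otimes\ho_\yy,\quad I\in\Hom(W,V)\otimes\ho_\yy,\quad J\in\Hom(V,W)\otimes\ho_\yy.$$
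We write $A=\sum A_kz_k$, and similarly for the other entries. To $X$ one attaches
$$E_X^\bullet:\quad V\otimes\oh_\yy(-1)\stackrel{\alpha}{\longrightarrow}(V\oplus V\oplus W)\otimes\oh_\yy\stackrel{\beta}{\longrightarrow}V\otimes\oh_\yy(1),$$
placed in degrees $-1,0,1$, where
$$\alpha=\begin{pmatrix}A'+x\\ B'+y\\ J\end{pmatrix},\qquad \beta=\begin{pmatrix}-B-y& A+x& I\end{pmatrix}.$$
The condition $\beta\alpha=0$ is the \emph{ADHM equation}
$$AB'-BA'+IJ+(B'-B)x+(A-A')y=0$$
in $\End(V)\otimes\ho^0(\oh_\yy(2))$. It defines an affine scheme $\calv_\yy=\calv_\yy(r,c)$, customarily called the ADHM variety although it need not be integral. The cohomology of $E_X^\bullet|_\ell$ is canonically $W\otimes\oh_\ell$.

If $P$ is the Hilbert polynomial of $\yy$, then that of a complex of the shape \eqref{monad} is
\begin{equation}\label{hilb}
rP(t)-c\,\big(P(t+1)-2P(t)+P(t-1)\big).
\end{equation}
Since $\deg P\ge2$, it determines $r$ and $c$. Thus the charge of an instanton sheaf is well defined.

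\begin{definition}
Let $\calv_\yy^{\rm tf}$ (resp. $\calv_\yy^{\rm lf}$) be the set of $X\in\calv_\yy$ for which $E_X^\bullet$ is a monad with torsion free (resp. locally free) cohomology.
\end{definition}

In \cite[Prp. 3.4]{HJM}, the conditions defining $\calv_\yy^{\rm tf}$ are expressed by saying that $X$ is globally weak stable and nondegenerated. We take their geometric form as the definition, since it is suited to arbitrary singularities.

\subsection{The Quotient ADHM Variety of Stable Points}

The group $G=GL(V)$ acts on $\calv_\yy$ by change of basis. Call $X$ \emph{stable} if no proper subspace of $V$ contains all the $I_k(W)$ and is preserved by all the $A_k,B_k,A_k',B_k'$. Unlike \cite{HJM}, we include $A'$ and $B'$ here; on $\pn$, where $A'=A$ and $B'=B$, this makes no difference. The first assertion below is standard for framed quiver representations, cf. \cite{Ki,N}.

\begin{proposition}\label{quotient}
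The stable locus $\calv_\yy^{\rm st}$ is open, and it is a Zariski locally trivial principal $G$-bundle over a quasi projective scheme $\calm_\yy^{\rm st}$. The sets $\calv_\yy^{\rm lf}\subset\calv_\yy^{\rm tf}$ are $G$-invariant open subsets of $\calv_\yy^{\rm st}$.
\end{proposition}

\begin{proof}
Apply all words of length less than $c$ in the $A_k,B_k,A_k',B_k'$ to the images of a basis of $W$ under the $I_k$. This gives an equivariant affine morphism $\calv_\yy\to\Hom(\cpx^N,V)$, and $\calv_\yy^{\rm st}$ is the preimage of the set of surjections. The latter is a Zariski locally trivial principal $G$-bundle over a Grassmannian. Over each standard chart, $\calv_\yy^{\rm st}$ is therefore the product of $G$ and an affine scheme. These affine schemes glue to a scheme $\calm_\yy^{\rm st}$ which is affine and of finite type over the Grassmannian, hence quasi projective.

The map $\alpha$ is always injective, being so at the points of $\ell$. Surjectivity of $\beta$ is an open condition. Where it holds, the cohomology sheaves form a flat family, in which torsion freeness \cite[Prp. 2.3.1]{HuL} and local freeness are open.

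Now let $\beta$ be surjective, and let $\overline V$ be the quotient of $V$ by a subspace which contains the $I_k(W)$ and is preserved by the $A_k,B_k,A'_k,B'_k$. We get a complex
$$\overline V\otimes\oh_\yy(-1)\stackrel{\bar\alpha}{\longrightarrow}(\overline V\oplus\overline V)\otimes\oh_\yy\stackrel{\bar\beta}{\longrightarrow}\overline V\otimes\oh_\yy(1)$$
with $\bar\beta$ surjective. The bundles $\overline V\otimes\oh_\yy(-1)$ and $\ker\bar\beta$ have the same rank and determinant. So the determinant of the map between them is a constant, which is nonzero because $\bar\alpha$ is injective at the points of $\ell$. The complex is thus exact, and \eqref{hilb} forces $\overline V=0$.
\end{proof}

We write $\mlf(r,c)\subset\mtf(r,c)$ for the corresponding open subschemes of $\calm^{\rm st}_\yy$.

\section{Torsion free instanton sheaves}

Let $\xx$ be a projective scheme with a line bundle $\oh_\xx(1)$, not necessarily ample, and let $S$ be a scheme. A \emph{linear complex} on $\xx\times S$ is a complex $C$ in degrees $-1,0,1$ with terms $C^i=\oh_\xx(i)\boxtimes\calu_i$, where the $\calu_i$ are vector bundles on $S$. It has \emph{type} $(r,c)$ if their ranks are $c,2c+r,c$.

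\subsection{The inverse construction}

A linear complex on $\yy\times S$ is \emph{framed} if $\alpha$ is injective and $\beta$ is surjective at every point of $\ell\times S$, and the cohomology of its restriction to $\ell\times S$ is identified with $W\otimes\oh$. A morphism $X:S\to\calv_\yy$ gives a framed linear complex $E_X^\bullet$. The next lemma is the relative form of \cite[Prp. 3.6]{HJM}; the argument goes back to \cite{D,N}.

\begin{lemma}\label{normal}
The following hold.
\begin{itemize}
\item[(i)] Locally on $S$, every framed linear complex of type $(r,c)$ on $\yy\times S$ is isomorphic, with its framing, to some $E_X^\bullet$.
\item[(ii)] The chain maps $E_{X_1}^\bullet\to E_{X_2}^\bullet$ are the triples $(f,f\oplus f\oplus g,f)$, where $f:V_1\otimes\oh_S\to V_2\otimes\oh_S$ and $g:W_1\otimes\oh_S\to W_2\otimes\oh_S$ intertwine the entries of $X_1$ and $X_2$. In particular, the chain isomorphisms which respect the framings are the elements of $G(S)$ taking $X_1$ to $X_2$.
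\end{itemize}
\end{lemma}

\begin{proof}
Along $\ell$ write $\alpha=\alpha_1x+\alpha_2y$ and $\beta=\beta_1x+\beta_2y$. Then $\beta_1\alpha_1=\beta_2\alpha_2=0$ and $\sigma:=\beta_1\alpha_2=-\beta_2\alpha_1$. We claim that $\sigma:\calu_{-1}\to\calu_1$ is invertible, and may take $S$ to be a point to check it. If $\sigma v=0$, then $\alpha_1v$ is a global section of $K=\ker(\beta|_\ell)$. The sequence
$$0\to\oh_\ell(-1)^{\oplus c}\to K\to W\otimes\oh_\ell\to0$$
identifies $\ho^0(K)$ with $W$. The image of $\alpha_1v$ in $W\otimes\oh_\ell$ vanishes at the point $y=0$, hence everywhere. So $\alpha_1v=0$, and $v=0$.

Working locally, identify $\calu_{-1}$ and $\calu_1$ with $V\otimes\oh_S$ so that $\sigma=1$. The map $(-\beta_2,\beta_1)$ is then a left inverse of $(\alpha_1\ \alpha_2):(V\oplus V)\otimes\oh_S\to\calu_0$, and the framing identifies its kernel $\ker\beta_1\cap\ker\beta_2$ with $W\otimes\oh_S$. In the resulting decomposition of $\calu_0$ we have $\alpha|_\ell=(x,y,0)^t$ and $\beta|_\ell=(-y,x,0)$. The remaining parts of $\alpha$ and $\beta$ have coefficients in $\ho_\yy$, which proves (i).

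The components $u_i$ of a chain map are constant along $\yy$. Restricting to $\ell$ gives $u_0\alpha_j=\alpha_ju_{-1}$ and $u_1\beta_j=\beta_ju_0$ for $j=1,2$. Hence $u_{-1}=u_1=f$ and $u_0=f\oplus f\oplus g$, where $g$ is the map induced on the cohomology along $\ell$. The remaining conditions say that $f$ and $g$ intertwine the data.
\end{proof}

\begin{definition}
A \emph{family} over $S$ is an $S$-flat coherent sheaf $\calf$ on $\yy\times S$ with torsion free fibers $\calf_s$. A \emph{framing} of it is an isomorphism $\calf|_{\ell\times S}\simeq W\otimes\oh$. A family is \emph{monadic} of type $(r,c)$ if, locally on $S$, it is quasi-isomorphic to a linear complex of type $(r,c)$.
\end{definition}

A framing of a monadic family is the same as a framing of its complex. Indeed, the fiber of $\calf$ at a point $P$ is $\ker\beta_P/{\rm im}\,\alpha_P$, and it has dimension $r$ exactly when $\alpha_P$ is injective.

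\subsection{Morphisms of linear complexes}

Consider the condition
\begin{equation}\label{V}\tag{V}
\ho^0(\oh_\xx)=\cpx,\qquad \ho^i(\oh_\xx(-1))=\ho^i(\oh_\xx(-2))=0\quad\text{for }i\le2.
\end{equation}
The following is a derived form of \cite[Ch. II, Lem. 4.1.3]{OSS}.

\begin{lemma}\label{hom}
If $\xx$ satisfies \eqref{V}, then every morphism in the derived category between linear complexes on $\xx\times S$ is represented by a unique chain map.
\end{lemma}

\begin{proof}
The morphisms from $C$ to $C'$ form the group $\mathbb H^0(K)$, where $K=\mathcal{H}om^\bullet(C,C')$. For $j=1,2$, the term $K^{-j}$ is the external product of $\oh_\xx(-j)$ and a bundle on $S$, so it has no cohomology in degrees $\le2$. Hence the quotient complex $K^{-2}\to K^{-1}$ has no hypercohomology in degrees $\le0$. It follows that
$$\mathbb H^0(K)=\mathbb H^0(K^0\to K^1\to K^2)=\ker\big(\ho^0(K^0)\to\ho^0(K^1)\big),$$
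which is the group of chain maps.
\end{proof}

Fix a projective resolution $\pi:\ty\to\yy$ and an effective Cartier divisor $D\subset\yy$ such that $\pi$ is an isomorphism over $U=\yy\setminus D$. Put $\oh_{\ty}(1)=\pi^*\oh_\yy(1)$, and write $\pi$ also for $\pi\times{\rm id}_S$. The Kawamata-Viehweg theorem \cite{Ka,Vi} states that the inverse of a nef and big line bundle on a smooth projective variety has no cohomology below the top degree. Therefore \emph{$\ty$ satisfies \eqref{V} whenever $\dim\yy\geq3$}. So does $\p2$, for which we take $\pi={\rm id}$.

For a family $\calf$ and $k\geq 0$, the map $\calf\to\calf(kD)$ is injective with flat cokernel, by (F). In particular, a morphism to a family is determined by its restriction to $U\times S$.

\begin{proposition}\label{rigid}
Assume $\dim\yy\ge3$ or $\yy=\p2$. Let $u:C\to C'$ be a morphism in the derived category between linear complexes on $\yy\times S$.
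\begin{itemize}
\item[(i)] There is a unique chain map $u^\flat:C\to C'$ with $L\pi^*u=\pi^*u^\flat$. The assignment $u\mapsto u^\flat$ respects composition and fixes chain maps.
\item[(ii)] If $C$ and $C'$ are quasi-isomorphic to families, then $u=u^\flat$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{hom}, $L\pi^*u$ is a unique chain map, and its components are maps of vector bundles on $S$. The equations saying that they commute with the differentials have coefficients in the subspace $\ho^0(\oh_\yy(1))$ of $\ho^0(\oh_{\ty}(1))$. So the same components define a chain map on $\yy\times S$. The rest of (i) follows from uniqueness. In (ii), $u-u^\flat$ is a morphism of families which vanishes on $U\times S$, so it is zero.
\end{proof}

\begin{theorem}\label{bijection}
Let $\yy$ be a projective variety of dimension at least $2$ containing a line, and let $r,c\ge1$. The ADHM construction maps the points of $\mtf(r,c)$ onto the isomorphism classes of framed torsion free instanton sheaves of rank $r$ and charge $c$ on $\yy$. This map is bijective if and only if $\dim\yy\ge3$ or $\yy=\p2$.
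\end{theorem}

\begin{proof}
Surjectivity is Lemma \ref{normal}(i). If $\dim\yy\ge3$ or $\yy=\p2$, an isomorphism of framed sheaves comes from a chain isomorphism by Proposition \ref{rigid}, hence from an element of $G$ by Lemma \ref{normal}(ii).

Let $\yy$ be any other surface, so that $\dim\ho_\yy\ge2$. For general $a_i,b_i\in\ho_\yy$, the schemes $Z_i=\{x+a_i=y+b_i=0\}$, $1\le i\le c$, are general linear sections of $\yy$. They are finite and pairwise disjoint, and their union $Z$ avoids $\ell$ and the singular locus. Choose $0\ne\lambda\in W^*$ and $s\in\ho_\yy$ vanishing nowhere on $Z$. Define a solution $X_s$ of the ADHM equation by
$$A=A'={\rm diag}(a_i),\quad B=B'={\rm diag}(b_i),\quad I(w)=\lambda(w)\,(s,\dots,s)^t,\quad J=0.$$
The sum of the Koszul complexes of the $Z_i$, which is quasi-isomorphic to $\oh_Z(1)[-1]$, is a subcomplex of $E^\bullet_{X_s}$ with quotient $W\otimes\oh_\yy$. The connecting map $W\otimes\oh_\yy\to\oh_Z(1)$ is the surjection $s\lambda$. So $E^\bullet_{X_s}$ is a monad with cohomology
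$$\ker(\lambda:W\otimes\oh_\yy\to\oh_Z),$$
framed by its inclusion in $W\otimes\oh_\yy$. This framed torsion free sheaf does not depend on $s$. But the span $\cpx s\subset\ho_\yy$ of the entries of $I$ is an invariant of the $G$-orbit, so infinitely many orbits give the same framed sheaf.
\end{proof}

\section{The Moduli of Framed Instanton Sheaves}

In this section $\dim\yy\ge3$ or $\yy=\p2$. Let $\ftf(S)$ be the set of isomorphism classes of framed families over $S$ all of whose fibers are instanton sheaves of rank $r$ and charge $c$. Let $\flf(S)$ be the subset of locally free ones. These functors impose a condition on the fibers only, so the problem is to decide when the monads of the fibers fit together.

\subsection{Families of linear complexes}

Let $q:\xx\times S\to S$ be the projection. Recall that $Rq_*$ preserves perfect complexes and commutes with derived base change, cf. \cite[6.10.5]{EGA}. A subscript $T$ or $s$ on a complex denotes derived pull-back along $T\to S$ or to the point $s$. Besides \eqref{V}, we need the condition
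\begin{equation}\label{R}\tag{R}
\ho^1(\oh_\xx)=\ho^2(\oh_\xx(-1))=\ho^3(\oh_\xx(-2))=0.
\end{equation}

\begin{proposition}\label{strata}
Let $P$ be a perfect complex on $\xx\times S$, and fix ranks $v_{-1},v_0,v_1$. Call $P_T$ linear if, locally on $T$, it is isomorphic in the derived category to a linear complex with these ranks.
\begin{itemize}
\item[(i)] If $\xx$ satisfies \eqref{V}, there is a locally closed subscheme $S_0\subset S$ such that $T\to S$ factors through $S_0$ if and only if $P_T$ is linear.
\item[(ii)] If $\xx$ satisfies \eqref{R} and $P_s$ is linear, then $P$ is linear over a neighborhood of $s$.
\end{itemize}
\end{proposition}

\begin{proof}
Both assertions are local on $S$, the first because $S_0$ is unique. We assume $v_i=0$ for $i>k$ and use induction on $k\in\{-2,-1,0,1\}$. For $k=-2$, linear means acyclic. This holds exactly over the complement of the image under $q$ of the support of $P$, which is open.

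For the inductive step, suppose we have a triangle
\begin{equation}\label{triangle}
(\oh_\xx(k)\boxtimes\calu)[-k]\stackrel{e}{\longrightarrow}P\longrightarrow P'\stackrel{\delta}{\longrightarrow}(\oh_\xx(k)\boxtimes\calu)[1-k]
\end{equation}
with $\calu$ a bundle of rank $v_k$. If $P'$ is a linear complex in degrees $<k$, with ranks $v_i$ there, then $\delta$ amounts to a map of sheaves $\calh^{k-1}(P')\to\oh_\xx(k)\boxtimes\calu$. So $\delta$ is a chain map, and $P\simeq{\rm Cone}(\delta)[-1]$ is linear. To produce $e$, put $N=Rq_*(P(-k))[k]$. By adjunction, giving $e$ is the same as giving a morphism $\calu\to N$.

(i) Suppose that $P_T$ is a linear complex. The inclusion of its term of degree $k$ gives a map $\calu_k\to N_T$. By \eqref{V}, the derived fibers of the cone of this map have cohomology only in degrees $\ge1$. So the cone is locally a complex of vector bundles in degrees $\geq1$. Dualizing, we find
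\begin{equation}\label{dual}
\calh^i(N_T^\vee)=0\ \text{ for }i>0,\qquad \calh^0(N_T^\vee)\stackrel{\sim}{\longrightarrow}\calu_k^\vee.
\end{equation}
We may therefore replace $S$ by the open set where $N^\vee$ has no cohomology in positive degrees. There, $Q=\calh^0(N^\vee)$ commutes with base change. We may next replace $S$ by the locally closed subscheme, defined by Fitting ideals, which is universal for $Q$ becoming locally free of rank $v_k$.

Now the dual of $N^\vee\to Q$ defines a triangle \eqref{triangle} with $\calu=Q^\vee$. If $P_T$ is linear, then \eqref{dual} identifies $e_T$ with the inclusion of its term of degree $k$, so $P'_T$ is linear in degrees $<k$. The converse was shown above. The inductive hypothesis for $P'$ now gives $S_0$.

(ii) Condition \eqref{R} gives $\ho^1(N_s)=\mathbb H^{k+1}(P_s(-k))=0$. So a minimal free complex representing $N$ near $s$ has no term in degree $1$, and every class in $\ho^0(N_s)$ lifts to a neighborhood of $s$. In particular, the inclusion of the term of degree $k$ of $P_s$ extends to a morphism $e$ with $\calu$ trivial. Then $P'_s$ is linear in degrees $<k$. By induction so is $P'$ near $s$, and hence $P$ is linear near $s$.
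\end{proof}

\subsection{The universal family}

We now descend from $\ty$ to $\yy$.

\begin{proposition}\label{locus}
For every family $\calf$ over $S$ there is a locally closed subscheme $S_0\subset S$ such that $T\to S$ factors through $S_0$ if and only if $\calf_T$ is monadic of type $(r,c)$.
\end{proposition}

\begin{proof}
Call $T\to S$ good if $\calf_T$ is monadic of type $(r,c)$. We repeatedly replace $S$ by a locally closed subscheme through which all good morphisms factor, until $\calf$ itself is monadic. We may work locally on $S$ and on $T$.

\emph{Step 1.} Write $\calf$ as a quotient of a vector bundle, with $S$-flat kernel $K$. If $\calf_s$ is an instanton sheaf, it has the locally free resolution $\oh_\yy(-1)^{\oplus c}\to\ker\beta$, so $K_s$ is locally free. Restricting to an open subset of $S$, we may assume that $K$ is locally free. Then $\calf$ is perfect.

\emph{Step 2.} Apply Proposition \ref{strata}(i) on $\ty$. We may then assume that there is an isomorphism $\theta:L\pi^*\calf\to\widetilde C$, with $\widetilde C$ a linear complex of type $(r,c)$ on $\ty\times S$. Suppose that $T$ is good, say $\calf_T\simeq C_1$ with $C_1$ linear. By Lemma \ref{hom}, $\theta_T$ is a chain isomorphism
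\begin{equation}\label{compare}
\pi^*C_1\longrightarrow\widetilde C_T,
\end{equation}
whose components are constant along $\ty$. So the differentials of $\widetilde C_T$ have coefficients in $\ho^0(\oh_\yy(1))\subset\ho^0(\oh_{\ty}(1))$. This requirement defines a closed subscheme of $S$. On it $\widetilde C=\pi^*C$, where $C$ is a linear complex on $\yy\times S$; it is a complex because $\ho^0(\oh_\yy(2))$ injects into $\ho^0(\oh_{\ty}(2))$.

\emph{Step 3.} For good $T$, the components of \eqref{compare} define an isomorphism $C_1\to C_T$ on $\yy\times T$. So we may restrict to the open set over which the fibers of $C$ are monads with torsion free cohomology. Let $\cale$ be the resulting monadic family. The restriction of $\theta$ to $U\times S$ is an isomorphism of sheaves $\vartheta:\calf|_{U\times S}\to\cale|_{U\times S}$. For good $T$, the isomorphism $\calf_T\simeq C_1\to C_T\simeq\cale_T$ extends $\vartheta_T$ to $\yy\times T$.

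\emph{Step 4.} For large $k$, the maps $\vartheta$ and $\vartheta^{-1}$ extend to $\calf\to\cale(kD)$ and $\cale\to\calf(kD)$. For any $T\to S$, the maps $\vartheta_T$ and $\vartheta_T^{-1}$ extend to $\yy\times T$ exactly when the induced maps
$$\calf\longrightarrow\cale(kD)/\cale,\qquad\cale\longrightarrow\calf(kD)/\calf$$
vanish after pull-back to $T$. Their targets are $S$-flat and $\yy$ is projective, so this condition is represented by a closed subscheme of $S$ \cite[7.7.8]{EGA}. Over it the two extensions are mutually inverse, because they are so on $U$. Hence $\calf\simeq\cale$ there.
\end{proof}

\begin{theorem}\label{fine}
Let $\yy$ be $\p2$ or any projective variety of dimension at least $3$ containing a line. The quasi projective scheme $\mtf(r,c)$ represents the functor of framed monadic families of type $(r,c)$. Pull-back of the universal family defines an injection
$$\Hom(S,\mtf(r,c))\longrightarrow\ftf(S),$$
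which is bijective for every reduced $S$. If $\yy$ satisfies \eqref{R}, it is bijective for every $S$. The same statements hold for $\mlf(r,c)$ and locally free families.
\end{theorem}

\begin{proof}
By Lemma \ref{normal}(i), a framed monadic family is locally the cohomology of $E_X^\bullet$ for some morphism $X$ to $\calv_\yy^{\rm tf}$. By Proposition \ref{rigid} and Lemma \ref{normal}(ii), the isomorphisms between two such framed families are the $G$-valued maps taking one datum to the other. As $G$ acts freely, there is at most one isomorphism.

Consequently, the framed families defined by local sections of the principal bundle $\calv_\yy^{\rm tf}\to\mtf$ glue to a framed family over $\mtf$. Likewise, the local data of a framed monadic family over $S$ glue to a morphism $S\to\mtf$. These constructions are inverse to each other locally on $S$, hence globally, again because isomorphisms are unique.

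It remains to see when a member $\calf$ of $\ftf(S)$ is monadic. The subscheme $S_0$ of Proposition \ref{locus} contains every point of $S$, so it equals $S$ if $S$ is reduced. For arbitrary $S$, the sheaf $\calf$ is perfect by Step 1 above. If \eqref{R} holds, it is monadic by Proposition \ref{strata}(ii) with $\xx=\yy$. The locally free case follows by restriction to $\mlf$.
\end{proof}

\subsection{Deformations without monads}

To study the necessity of \eqref{R}, we first construct an instanton bundle on $\p3$. Use coordinates $(z_0:z_1:x:y)$, let $\ell_0=\{z_0=z_1=0\}$, and fix $m\ge1$. The forms
$$x^{3m},\qquad x^{2m}y^m+z_0^{3m},\qquad x^my^{2m}+z_1^{3m},\qquad y^{3m}$$
have no common zero. So their twisted Koszul complex
\begin{equation}\label{koszul}
0\to\oh(-8m)\to\oh(-5m)^{\oplus4}\to\oh(-2m)^{\oplus6}\to\oh(m)^{\oplus4}\to\oh(4m)\to0
\end{equation}
is exact. Let $\Sigma$ be the kernel of $\oh(m)^{\oplus4}\to\oh(4m)$. Its restriction to $\ell_0$ is the pull-back under $(x:y)\mapsto(x^m:y^m)$ of the kernel of $\ho^0(\oh_{\p1}(3))\otimes\oh_{\p1}(1)\to\oh_{\p1}(4)$. Hence $\Sigma|_{\ell_0}\simeq\oh_{\ell_0}^{\oplus3}$.

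\begin{lemma}\label{approx}
There are an instanton bundle $E$ on $\p3$, trivial on $\ell_0$, and a morphism $\rho:E\to\Sigma$ which induces an isomorphism $\ho^1(E(-1))\to\ho^1(\Sigma(-1))$.
\end{lemma}

\begin{proof}
We have $\ho^i(\Sigma(-1)\otimes\Omega^j(j))=0$ for $i\ne1$ and $0\le j\le3$, by Bott's formula. For $i\geq2$, use the sequence defining $\Sigma$ and the vanishing of the higher cohomology of $\Omega^j(j+k)$ for $k\geq0$. For $i=0$, use the resolution of $\Sigma$ by the first three terms of \eqref{koszul} and the vanishing of $\ho^0$, $\ho^1$ and $\ho^2$ of $\Omega^j(k)$ for $k<0$.

Beilinson's spectral sequence \cite[Ch. II, \S3]{OSS}, which has terms
$$E_1^{-j,i}=\ho^i(\Sigma(-1)\otimes\Omega^j(j))\otimes\oh(-j)$$
and converges to $\Sigma(-1)$ in degree $0$, thus has a single row. So $\Sigma$ is quasi-isomorphic to a complex
$$L:\quad U_{-2}\otimes\oh(-2)\longrightarrow U_{-1}\otimes\oh(-1)\stackrel{a}{\longrightarrow}U_0\otimes\oh\stackrel{b}{\longrightarrow}U_1\otimes\oh(1)$$
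in degrees $-2,\dots,1$. Put $c=\dim U_1$ and $K=\ker(b|_{\ell_0})$. As $\Sigma$ is locally free, restriction gives an exact sequence
$$U_{-1}\otimes\oh_{\ell_0}(-1)\longrightarrow K\longrightarrow\oh_{\ell_0}^{\oplus3}\longrightarrow0,$$
so $\ho^1(K)=0$. Since $K$ is a subbundle of degree $-c$ of a trivial bundle, we get $K\simeq\oh_{\ell_0}(-1)^{\oplus c}\oplus\oh_{\ell_0}^{\oplus k}$ for some $k$. The induced map $U_{-1}\otimes\oh_{\ell_0}(-1)\to\oh_{\ell_0}(-1)^{\oplus c}$ is a constant matrix. Its cokernel is both a sum of copies of $\oh_{\ell_0}(-1)$ and a quotient of $\oh_{\ell_0}^{\oplus3}$, so it vanishes. Choose $V\subset U_{-1}$ on which this matrix is an isomorphism. Then $V\otimes\oh_{\ell_0}(-1)$ is a subbundle of $K$ with trivial quotient.

Consider the linear complex
$$V\otimes\oh(-1)\xrightarrow{(a,\,z_0,\,z_1)^t}(U_0\oplus V\oplus V)\otimes\oh\xrightarrow{(b,\,0,\,0)}U_1\otimes\oh(1).$$
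Its first map is injective at every point: on $\ell_0$ by the choice of $V$, and elsewhere because of $z_0$ and $z_1$. Its cohomology $E$ is therefore an instanton bundle, and it is trivial on $\ell_0$. The inclusion of $V$, the projection to $U_0$ and the identity of $U_1$ form a chain map to $L$, which defines $\rho$. Since $\oh(-1)$, $\oh(-2)$ and $\oh(-3)$ have no cohomology, both groups in the statement equal $U_1$, and $\rho$ induces the identity.
\end{proof}

For a torsion free instanton sheaf $E$ on $\yy$, the last term of its monad gives a map $\cpx^c\to\ho^1(E(-1))$. Denote its image by $\Lambda(E)$. By Proposition \ref{rigid}, this subspace does not depend on the monad. Note also that the dual of an instanton bundle is an instanton bundle, given by the dual monad.

\begin{lemma}\label{triple}
Let $\dim\yy=3$ and $\ho^3(\oh_\yy(-2))\ne0$. There are an instanton bundle $E$ on $\yy$, trivial on $\ell$, and classes $e\in\Lambda(E)$ and $\varepsilon\in\Ext^1(E,E^\vee)$ such that $\varepsilon e\neq0$ in $\ho^2(E^\vee(-1))$.
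\end{lemma}

\begin{proof}
A general linear projection $f:\yy\to\p3$ is finite and maps $\ell$ isomorphically onto a line, which we take to be $\ell_0$. The ring $\Gamma=\bigoplus_{k\ge0}\ho^0(\oh_\yy(k))$ is a finite module over the coordinate ring $R$ of $\p3$. Choose $m$ so large that this module is generated in degrees $\le4m$ and that $\oh_\yy(k)$ has no higher cohomology for $k\ge3m-2$.

By self-duality of \eqref{koszul}, the cokernel of its first map is $\Sigma^\vee(-4m)$. So \eqref{koszul} breaks into three extensions on $\p3$, with classes
$$\delta\in\Ext^1(\oh(4m),\Sigma),\quad\varepsilon_0\in\Ext^1(\Sigma,\Sigma^\vee(-4m)),\quad\delta'\in\Ext^1(\Sigma^\vee,\oh(-4m)).$$
Take $E$ and $\rho$ from Lemma \ref{approx}. We use the same letters for pull-backs under $f$. Let $\kappa=\delta'\varepsilon_0\delta\in\ho^3(\oh_\yy(-12m))$. Up to sign, multiplication by $\kappa$ is the iterated connecting map $\Gamma_{12m-2}\to\ho^3(\oh_\yy(-2))$ of the exact complex
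\begin{multline*}
0\to\oh_\yy(-2)\to\oh_\yy(3m-2)^{\oplus4}\to\oh_\yy(6m-2)^{\oplus6}\\
\to\oh_\yy(9m-2)^{\oplus4}\to\oh_\yy(12m-2)\to0.
\end{multline*}
This map is surjective, because the three middle terms have no higher cohomology. Since $\Gamma_{12m-2}=R_{4m-1}R_{4m-1}\Gamma_{4m}$, there are $u,v\in R_{4m-1}$ and $h\in\Gamma_{4m}$ with $uvh\kappa\ne0$.

On $\p3$, both $u\delta$ and $v\delta'$ lie in $\ho^1(\Sigma(-1))=\Ext^1(\Sigma^\vee,\oh(-1))$. By Lemma \ref{approx} we can write
$$u\delta=\rho\, e,\qquad v\delta'=e'\rho^\vee,$$
with $e\in\ho^1(E(-1))$ and $e'\in\Ext^1(E^\vee,\oh(-1))$. On $\p3$ the class $e$ comes from the last term of the monad, so its pull-back lies in $\Lambda(E)$. On $\yy$, put $\varepsilon=\rho^\vee(h\varepsilon_0)\rho$. Then $e'\varepsilon e=uvh\kappa\ne0$, and so $\varepsilon e\ne0$.
\end{proof}

\begin{proposition}\label{negative}
Suppose that $\ho^1(\oh_\yy)\ne0$, or that $\dim\yy=3$ and $\ho^3(\oh_\yy(-2))\ne0$. Then there are $r_0,c_0$ such that, for all $r\ge r_0$ and $c\ge c_0$, neither $\flf$ nor $\ftf$ is represented by a scheme locally of finite type.
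\end{proposition}

\begin{proof}
Let $T_k=\spec\cpx[t]/(t^k)$, and suppose that a scheme $N$ represents one of the functors. A compatible system $\calf_k\in\flf(T_k)$, $k\geq1$, gives a morphism $\spec\cpx[[t]]\to N$, which factors through an affine open subset of $N_{\rm red}$. Over that subset the universal family is monadic, by Theorem \ref{fine}. Hence $\calf_2$ is monadic. So it suffices to find a compatible system in which $\calf_2$ is not.

Framed instanton bundles exist on $\yy\subset\pn$ for all $r\ge n$ and $c\geq 0$. Indeed, $\p{2j+1}$ carries instanton bundles of rank $2j$ and any charge which are trivial on a line \cite{OS}. Take $j=\lfloor n/2\rfloor$, move that line to $\ell$, restrict to $\yy$, and add trivial summands.

Suppose first that a cocycle $(\eta_{ij})$ represents a nonzero class in $\ho^1(\oh_\yy)$. The functions $\exp(t\eta_{ij})$ define compatible line bundles $L_k$ on $\yy\times T_k$. They have compatible trivializations on $\ell\times T_k$, because $(\eta_{ij})$ is a coboundary on $\ell$. Put $\calf_k=E\otimes L_k$, where $E$ is a framed instanton bundle of rank $r$ and charge $c$. Then $\det\calf_2=L_2^{\otimes r}$ is nontrivial, whereas a linear complex of type $(r,c)$ over $T_2$ has trivial determinant.

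In the second case, take $E$, $e$ and $\varepsilon$ from Lemma \ref{triple}. For large $r$ and $c$, choose a framed instanton bundle $E'$ such that $F=E^\vee\oplus E\oplus E'$ has rank $r$ and charge $c$. On $\yy\times\mathbb A^1$, form the direct sum of $E'$ with the extension of $E$ by $E^\vee$ of class $t\varepsilon$. This bundle is trivial on $\ell\times\mathbb A^1$, since $\ho^1(\oh_{\ell\times\mathbb A^1})=0$. Frame it, and let $\calf_k$ be its restriction over $T_k$. The connecting map of
$$0\to F(-1)\to\calf_2(-1)\to F(-1)\to0$$
sends $e\in\Lambda(E)\subset\Lambda(F)$ to $\pm\varepsilon e\ne0$. But if $\calf_2$ were monadic, the last term of its complex would lift every element of $\Lambda(F)$ to $\ho^1(\calf_2(-1))$.
\end{proof}

Recall that $\yy\subset\pn$ has \emph{minimal degree} if $\deg\yy=n-\dim\yy+1$. The threefolds of minimal degree are $\p3$, the quadrics, the rational normal scrolls (possibly cones), and the cone over the Veronese surface \cite{EH}.

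\begin{theorem}\label{classification}
Let $\yy$ be a projective variety of dimension at least $3$ which contains a line and satisfies Kodaira vanishing. The following are equivalent:
\begin{itemize}
\item[(i)] $\mtf(r,c)$ represents $\ftf$ for all $r$ and $c$;
\item[(ii)] $\flf$ is represented by some scheme locally of finite type for all $r$ and $c$;
\item[(iii)] $\yy$ satisfies \eqref{R};
\item[(iv)] either $\dim\yy\ge4$ and $\ho^1(\oh_\yy)=0$, or $\yy$ is a threefold of minimal degree.
\end{itemize}
If they fail, then neither functor is so representable for any sufficiently large $r$ and $c$.
\end{theorem}

\begin{proof}
By Theorem \ref{fine}, (iii) implies (i) and (ii). Kodaira vanishing gives $\ho^2(\oh_\yy(-1))=0$, and also $\ho^3(\oh_\yy(-2))=0$ if $\dim\yy\geq4$. So if (iii) fails, Proposition \ref{negative} applies, and (i) and (ii) fail as claimed. The same remark shows that (iii) and (iv) are equivalent when $\dim\yy\ge4$.

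Let $\yy$ be a threefold satisfying \eqref{R}, and let $Y_2\supset Y_1$ be general linear sections of dimensions $2$ and $1$. They are integral by Bertini's theorem. The restriction sequences give $\ho^1(\oh_{Y_2})=\ho^2(\oh_{Y_2}(-1))=0$, and then $\ho^1(\oh_{Y_1})=0$. So $Y_1\simeq\p1$, and
$$n+1=h^0(\oh_\yy(1))=h^0(\oh_{Y_1}(1))+2=\deg\yy+3.$$
Thus $\yy$ has minimal degree. Conversely, the structure sheaf of a variety of minimal degree is $1$-regular in the sense of Castelnuovo and Mumford \cite{EG}, which gives \eqref{R}.
\end{proof}

\begin{remark}
For bundles one can say more when Kodaira vanishing fails. Suppose that $\yy$ is normal, $\dim\yy\ge4$ and $\ho^1(\oh_{\ty})=0$. Then $\mlf(r,c)$ represents $\flf$. Indeed, $\ty$ satisfies \eqref{R}, so for $\calf\in\flf(S)$ the bundle $\pi^*\calf$ is locally a linear complex, by Proposition \ref{strata}(ii). Since $\pi_*\oh_{\ty}=\oh_\yy$, this complex is the pull-back of a linear complex on $\yy\times S$. The latter has a vector bundle $\cale$ as its only cohomology, and $\calf=\pi_*\pi^*\calf\simeq\pi_*\pi^*\cale=\cale$. We do not have a necessary and sufficient condition for representability over nonreduced bases which covers all singularities.
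\end{remark}

\section{Perverse instanton sheaves}\label{secperv}

We now allow arbitrary solutions of the ADHM equation, including those with $W=0$. As in \cite[Sec. 5]{HJM}, the \emph{ADHM category} $\mathfrak A(\yy)$ has as objects the triples $(V,W,X)$ with $X$ a solution. Its morphisms are the pairs $(f,g)$ of linear maps intertwining the data. Let $\mathcal{PI}(\yy)\subset D^b(\yy)$ be the full subcategory of objects which are isomorphic to a linear complex of some type $(r,c)$ and whose derived restriction to $\ell$ is a trivial bundle. These are the \emph{perverse instanton sheaves} of trivial splitting type, and a framing is a trivialization of that bundle. The ADHM construction is a functor
$$\F:\mathfrak A(\yy)\longrightarrow\mathcal{PI}(\yy),\qquad X\longmapsto E_X^\bullet.$$
A family of framed perverse instanton sheaves over $S$ is a perfect complex on $\yy\times S$ whose derived fibers lie in $\mathcal{PI}(\yy)$, together with an isomorphism of its derived restriction to $\ell\times S$ with $W\otimes\oh$.

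\begin{theorem}\label{perverse}
Let $\yy$ be $\p2$ or any projective variety of dimension at least $3$ containing a line.
\begin{itemize}
\item[(i)] $\F$ is faithful and essentially surjective. It induces a bijection between the $G$-orbits in $\calv_\yy(r,c)$ and the isomorphism classes of framed perverse instanton sheaves of type $(r,c)$.
\item[(ii)] If $\yy$ satisfies \eqref{V}, in particular if it satisfies Kodaira vanishing, then $\F$ is an equivalence of categories.
\item[(iii)] If $\yy$ satisfies \eqref{V} and \eqref{R}, then the moduli stack of framed perverse instanton sheaves of type $(r,c)$ is $[\calv_\yy(r,c)/G]$.
\end{itemize}
\end{theorem}

\begin{proof}
Essential surjectivity is Lemma \ref{normal}(i), and faithfulness follows from Proposition \ref{rigid}(i). Let $u:E^\bullet_{X_1}\to E^\bullet_{X_2}$ be an isomorphism in $D^b(\yy)$ respecting the framings. Then $u^\flat$ is a chain isomorphism, given by a pair $(f,g)$. Every point of $\ell$ lifts to $\ty$, so $u$ and $u^\flat$ induce the same map on the derived fibers at such a point. These fibers are $W$, so $g=1$. Hence $f$ takes $X_1$ to $X_2$, which proves (i). Statement (ii) follows from Lemmas \ref{hom} and \ref{normal}(ii).

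For (iii), a family $P$ is locally a linear complex by Proposition \ref{strata}(ii). By Lemma \ref{hom}, these complexes glue along unique chain isomorphisms to a linear complex $C$. The proof of that lemma also shows that $Rq_*R\mathcal{H}om(P,C)$ has no cohomology in negative degrees, so the local isomorphisms $P\simeq C$ glue as well. Thus the groupoid of families is equivalent to that of framed linear complexes and chain isomorphisms. By Lemma \ref{normal}, and since $G$-torsors are Zariski locally trivial, this groupoid is $[\calv_\yy(r,c)/G](S)$.
\end{proof}

In contrast with Theorem \ref{bijection}, fullness does require a hypothesis on $\yy$.

\begin{example}
Let $\yy\subset\p6$ be the cone over the Segre product of $\p1$ and a smooth plane cubic, and let $\ell$ be a line in the base. Then $\yy$ is a normal threefold, and it has depth $2$ at the vertex because the base has nonzero $\ho^1(\oh)$. Choose $a,b\in\ho_\yy$ such that $Z=\{x+a=y+b=0\}$ is a curve through the vertex. Let $X$ be the datum with $c=1$, $W=0$, $A=A'=a$ and $B=B'=b$. Its only endomorphisms are scalars. On the other hand $E_X^\bullet\simeq\oh_Z(1)[-1]$, and $\oh_Z$ has depth $0$ at the vertex. A nonzero section of $\oh_Z$ supported there gives an endomorphism of $E^\bullet_X$ which is not a scalar. So $\F$ is not full.
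\end{example}

\end{document}
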